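\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}\newcommand{\R}{\mathbb R}
\newcommand{\sK}{\mathsf K}\newcommand{\sP}{\mathsf P}
\newcommand{\cmp}{\mathsf c}\newcommand{\rB}{\mathrm B}
\newcommand{\Cat}{\omega\mathsf{Cat}}
\newcommand{\Pt}{\mathsf{Pt}}\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Opl}{\mathrm{Fun}^{\mathrm{opl}}}
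\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Alg}{Alg}\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Defer}[1]{\hfill\fbox{\normalfont\scriptsize\S\ref{#1}}}

\title{Crossed delooping in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones, Penneys and Reutter identified $G$-crossed braided categories with $3$-categories receiving a $1$-surjective functor from $\rB G$, and conjectured an analogue for $n$-categories. We prove this analogue for all $n\geq0$, using the little bundles operad to define $G$-crossed braided $n$-categories. More generally, for every space $X$ and every $d\geq1$, we identify $(\infty,\infty)$-categories receiving a $(d-1)$-surjective functor from $X$ with algebras over the operad of little $d$-disks whose complements map to $X$. Pseudonatural transformations see only the invertible higher morphisms of algebras, while oplax transformations also see the others. We also prove the truncation hypothesis of the same authors for every pointing category, apart from an extreme case in which it fails.
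\end{abstract}

\section{Introduction}

A $G$-crossed braided category is a $G$-graded monoidal category with a $G$-action and a braiding twisted by that action. Jones, Penneys and Reutter \cite{JPR} showed that this structure encodes a $3$-category $\cC$ together with a functor $\rB G\to\cC$ which is \emph{$1$-surjective}, that is, essentially surjective on objects and on $1$-morphisms. They proposed two generalizations. The \emph{$G$-crossed delooping hypothesis} \cite[Hyp.~1.5]{JPR} predicts the same correspondence between pointed $(n+2)$-categories and $G$-crossed braided $n$-categories. As a possible definition of the latter, they suggest the little bundles operad of M\"uller and Woike \cite{MW}. The \emph{truncation hypothesis} \cite[Hyp.~1.2]{JPR} predicts that the $k$-surjective functors from a fixed $\cG$ to $n$-categories form only an $(n-k)$-category. In this article we settle both hypotheses.

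The little bundles operad is the case $d=2$, $X=\rB G$ of an operad $E_d^X$ defined in \cite{MW} for any space $X$. Its colors are maps $S^{d-1}\to X$. An operation is a configuration of little $d$-disks with a map from their complement to $X$. We write $\Cat$ for the $\infty$-category of $(\infty,\infty)$-categories, which we call $\omega$-categories, and $\Pt^d_X\subset\Cat_{X/}$ for the full subcategory of $(d-1)$-surjective functors $\pi:X\to\cC$.

\begin{thmalpha}\label{thm:A}
Let $X$ be a space and $d\geq1$.
\begin{enumerate}[label=(\arabic*)]
\item There is an equivalence of $\infty$-categories
\[\Omega:\Pt^d_X\longrightarrow\Alg_{E_d^X}(\Cat).\]
The value of $\Omega\cC$ at $\varphi:S^{d-1}\to X$ is the $\omega$-category of $d$-morphisms of $\cC$ with boundary $\pi\varphi$.
\item For every $n\geq0$, it matches $(n+d)$-categories with algebras in $n$-categories, and $(\infty,n+d)$-categories with algebras in $(\infty,n)$-categories.
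\item When both sides are equipped with oplax transformations and their higher analogues, $\Omega$ is an equivalence of categories enriched over the Gray tensor product.
\end{enumerate}
\end{thmalpha}

The proof passes through two intermediate descriptions. Iterating the nerve of a pointed category gives a $d$-fold Segal object whose cells of dimension less than $d$ form the space $X$. We then model pasting diagrams by subsets of $\R^d$, called \emph{patterns}, whose holes are the $d$-cells. Patterns equipped with a map to $X$ form an $\infty$-category $L$, and the Segal objects become monoids indexed by $L$. The main step is to show that these monoids are exactly the $E_d^X$-algebras. Altogether we obtain a zig-zag
\begin{equation}\label{eq:zigzag}
\Pt^d_X\xrightarrow[\text{Prop.~\ref{prop:nerve}}]{\ \sim\ }\Seg^d_X
\xrightarrow[\text{Prop.~\ref{prop:segmon}}]{\ \sim\ }\Mon(L)
\xleftarrow[\text{Thm.~\ref{thm:monoids}}]{\ \sim\ }\Alg_{E_d^X}(\Cat).
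\end{equation}

For $\omega$-categories $\cC,\cD$ under $\cG$, let $\Fun_{\cG/}(\cC,\cD)$ be the $\omega$-category of pointed functors, pointed pseudonatural transformations, and so on. Let $\Opl_{\cG/}(\cC,\cD)$ be its oplax variant. Both are defined in \S\ref{sec:higher}.

\begin{thmalpha}\label{thm:B}
Let $0\leq k\leq n$, let $\cG\to\cC$ be a $k$-surjective functor of $\omega$-categories, and let $\cG\to\cD$ be any functor to an $n$-category. Then $\Opl_{\cG/}(\cC,\cD)$ is an $(n-k-1)$-category, and $\Fun_{\cG/}(\cC,\cD)$ is its maximal subgroupoid. For $k<n$, every $(n-k-1)$-category arises in this way.
\end{thmalpha}

\begin{coralpha}[$G$-crossed delooping]\label{cor:C}
Let $G$ be a group, or any $\infty$-group, and let $n\geq0$. Then $(n+2)$-categories with a $1$-surjective functor from $\rB G$ are equivalent to $G$-crossed braided $n$-categories, meaning $E_2^{\rB G}$-algebras in $n$-categories. With oplax transformations on both sides, the hom objects are equivalent $n$-categories. With pseudonatural transformations on the pointed side, the hom objects are the $n$-groupoids of algebra maps and invertible higher transformations.
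\end{coralpha}

Besides \cite{JPR}, the closest earlier results are the cases $d=1$ and $X=*$ of Theorem~\ref{thm:A}(1), which go back to Gepner and Haugseng \cite{GH}. See \cite{Mas} for the case $X=*$ in the setting of $\omega$-categories. The first arrow in \eqref{eq:zigzag} is a variant of the descriptions of flagged higher categories by Ayala and Francis \cite{AF} and by Loubaton \cite{Lou25}. The relation between pasting diagrams and configuration spaces is due to Batanin, Berger, and Ayala and Hepworth \cite{Bat,Ber,AH}. Our proof of Theorem~\ref{thm:monoids} adapts Lurie's method of weak approximations \cite[\S2.3.3]{HA}. The link between oplax transformations and morphisms of algebras appears for $(\infty,2)$-categories in \cite{Hau20}. A heuristic argument for the truncation hypothesis, based on \cite{BS}, is given in \cite{JPR}. A generalization of crossed braided $1$-categories involving crossed modules is studied in \cite{GRW}; we do not compare it with ours.

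\subsection{Algebras from pointed higher categories}

Here is an informal description of $\Omega$ for $d=2$ and $X=\rB G$. A color is a $G$-bundle on the circle, given by its holonomy $g$, and the corresponding component of $\Omega\cC$ is $\cC(1\to\pi(g))$. Suppose we are given little disks and a $G$-bundle on their complement. After an isotopy, the disks are the $2$-cells of a planar pasting diagram, and the complement retracts onto its edges. The bundle labels these edges by $1$-morphisms in the image of $\pi$. A choice of $2$-morphism for each disk can therefore be composed in $\cC$. Theorem~\ref{thm:A} says that this recipe is coherent in all choices and that it loses no information.

\subsection{The two hypotheses}\label{sec:hyp}

Our results confirm the hypotheses of \cite{JPR} subject to two corrections, both of which are necessary.

The first concerns transformations. By Theorem~\ref{thm:B}, every pointed pseudonatural transformation out of a $0$-surjectively pointed category is invertible. Monoidal transformations need not be: in the symmetric monoidal poset $(\mathbb N,\leq,+)$ there is one from the identity to the doubling functor. So for $n\geq1$ one must either restrict to invertible transformations of algebras or allow oplax transformations of pointed categories. Corollary~\ref{cor:C} covers both readings. The transformations in \cite{JPR} have invertible $2$-cell components, so the main theorem there should also be read with invertible transformations on the crossed braided side.

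The second concerns the lowest dimension. For $k=n$, Theorem~\ref{thm:B} yields a poset rather than a set. For example, the $1$-surjective functors from $\rB G$ to $1$-categories form the poset of normal subgroups of $G$. Similarly, Corollary~\ref{cor:C} does not extend to $n=-1$. An $E_2^{\rB G}$-algebra in truth values is a conjugation-invariant submonoid of $G$. Under Theorem~\ref{thm:A} it corresponds to a locally posetal $2$-category, and this is a $1$-category only if the submonoid is a subgroup. The submonoid $\mathbb N\subset\mathbb Z$ is a counterexample.

We use the homotopy-theoretic notion of $n$-category throughout. By \cite{MW}, the categorical little bundles algebras are the usual $G$-crossed braided categories, so the case $n=1$ of Corollary~\ref{cor:C} is the theorem of \cite{JPR} in this model. We do not compare this model with the algebraic tricategories used there, and we do not treat linear enrichments.

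\subsection{Examples}

The functor $\Omega$ is defined on all of $\Cat_{X/}$, so no surjectivity is needed to produce an algebra.

\begin{ex}[Crossed centers]
An action of an $\infty$-group $G$ on an $(n+1)$-category $\mathcal B$ is a functor from $\rB G$ to the $(n+2)$-category of $(n+1)$-categories. Hence the $n$-categories of pseudonatural transformations $\mathrm{id}_{\mathcal B}\Rightarrow g$ form a $G$-crossed braided $n$-category. For $n=1$ and discrete $G$, such a structure was constructed in \cite{BGM}.
\end{ex}

\begin{ex}[Relative recognition principle]
Call an $E_d^X$-algebra in spaces \emph{grouplike} if each of its points, regarded as a $d$-morphism, is invertible. Morphisms of lower dimension come from $X$ and are always invertible. So grouplike algebras are equivalent to $(d-1)$-connected maps of spaces $X\to Y$. The value at $\varphi$ is the space of extensions of $S^{d-1}\to X\to Y$ over the disk. For $X=*$ this is May's recognition principle. For $d=2$, $X=\rB G$ and $1$-truncated algebras, it is a homotopical form of a correspondence anticipated in \cite[App.~E]{DGNO}.
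\end{ex}

\subsection{Outline}

Section~\ref{sec:background} lists the results we quote. Section~\ref{sec:operad} gives a convenient model of $E_d^X$, and Section~\ref{sec:patterns} introduces patterns. Section~\ref{sec:monoids} identifies algebras with monoids over $L$. Section~\ref{sec:deloop} proves parts (1) and (2) of Theorem~\ref{thm:A}. Section~\ref{sec:higher} proves Theorem~\ref{thm:B}, part (3) of Theorem~\ref{thm:A}, and Corollary~\ref{cor:C}. Three technical lemmas, marked with a box, are proved in Appendix~\ref{sec:appendix}.

\section{Background on higher categories}\label{sec:background}

An $\infty$-category is an $(\infty,1)$-category, and $\cS$ is the $\infty$-category of spaces.

\subsection{\texorpdfstring{$\omega$}{omega}-categories}

Let $\Theta_0=*$. An object of $\Theta_d$ has the form $[k](\theta_1,\dots,\theta_k)$ with $\theta_i\in\Theta_{d-1}$. A morphism to $[k'](\theta'_1,\dots,\theta'_{k'})$ consists of $\alpha:[k]\to[k']$ in $\Delta$ and morphisms $\theta_i\to\theta'_j$ for $\alpha(i-1)<j\leq\alpha(i)$. It is \emph{inert} if $\alpha$ is the inclusion of a subinterval and all components are inert. It is \emph{active} if $\alpha$ preserves endpoints and all components are active. Every morphism is uniquely an active morphism followed by an inert one. The \emph{cells} of $\theta$ are the inert maps into $\theta$ from the globes $D_j$. A presheaf is \emph{Segal} if its value at each $\theta$ is the limit of its values at the cells of $\theta$. We identify $\Theta_{d-1}$ with the full subcategory of objects without $d$-cells.

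An \emph{$\omega$-category} is a complete Segal space on $\Theta=\bigcup_d\Theta_d$; see \cite{Rez,Lou24}. The suspension $\Sigma Y$ has objects $0,1$ and $\Sigma Y(0,1)=Y$, so $D_j=\Sigma^j*$ and $\partial D_j=\Sigma^j\emptyset$. A functor $\varphi:\partial D_j\to\cC$ determines a \emph{$j$-fold hom} $\cC(\varphi)$, with $\Map(Y,\cC(\varphi))=\Map_{\partial D_j/}(\Sigma^jY,\cC)$. We call $\cC$ an \emph{$n$-category} if its $n$-fold homs are sets, and an \emph{$(\infty,n)$-category} if they are spaces. The $(-1)$-categories are $\emptyset$ and $*$.

Every functor is $(-1)$-surjective. A functor is \emph{$k$-surjective} if it is essentially surjective on objects and $(k-1)$-surjective on homs. In that case every functor from $\partial D_{k+1}$ to its target lifts to its source.

Let $X$ be a space and $\pi:X\to\cC$ a functor. Define the \emph{nerve} $N_\bullet\cC$ by
\begin{equation}\label{eq:nerve}
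\Map(Y,N_k\cC)=\Map([k](Y,\dots,Y),\cC)\times_{\Map(\ob[k],\cC)}X^{k+1},\qquad Y\in\Theta.
\end{equation}
Thus $N_0\cC=X$, and $N_k\cC$ is an $\omega$-category over $X^{k+1}$ with fibers $\prod_i\cC(\pi x_{i-1},\pi x_i)$. We use the following facts.

\begin{enumerate}[label=(F\arabic*),series=facts]
\item\label{F:fibers} If $Z:J\to\cS$ classifies the left fibration $J'\to J$, then taking fibers gives an equivalence $\Fun(J,\Cat)_{/Z}\simeq\Fun(J',\Cat)$. This is standard for presheaves on $\Theta$, and being an $\omega$-category can be tested on the fibers of a map to a space.
\item\label{F:flag} The nerve is an equivalence from $0$-surjective functors $X\to\cC$ to simplicial Segal objects $A$ in $\Cat$ with $A_0=X$ \cite[\S4.4, \S5.6]{GH}, \cite{AF}.
\item\label{F:theta} Define $\delta:\Delta^d\to\Theta_d$ inductively by $\delta(k_1,\dots,k_d)=[k_1](\theta,\dots,\theta)$ with $\theta=\delta(k_2,\dots,k_d)$. Restriction along $\delta$ identifies Segal $\Theta_d$-objects with $d$-fold Segal objects \cite{Hau18}. The latter are the multisimplicial objects that are Segal in each variable and, when $k_i=0$, constant in the later variables. The statement for spaces implies the one for $\Cat$ by applying $\Map(Y,-)$.
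\item\label{F:fact} The $k$-surjective functors are the left class of a factorization system. The right class consists of the functors inducing equivalences on all $(k+1)$-fold homs \cite{Lou25}; see also \cite{LMRSW}.
\item\label{F:rezk} $\Cat$ is cartesian closed, with internal hom $\Fun$. For $Y,Z\in\Theta$, the product $\Sigma Z\times\Sigma Y$ is the pushout of $[2](Z,Y)\leftarrow\Sigma(Z\times Y)\to[2](Y,Z)$ along the composite edges \cite[\S4]{Rez}.
\end{enumerate}

\subsection{The Gray tensor product}

The Gray tensor product $\otimes$ is a biclosed monoidal structure on $\Cat$ with unit $*$ \cite{Cam}. We denote its two internal homs as follows:
\[\Map(T,\Opl(Y,\cD))=\Map(T\otimes Y,\cD)=\Map(Y,\cD^T).\]
We choose the order of the factors so that the second fact below holds.

\begin{enumerate}[label=(F\arabic*),resume=facts]
\item\label{F:ideal} If $\cD$ is an $n$-category, or an $(\infty,n)$-category, then so is $\Opl(Y,\cD)$ \cite{Cam}. In particular, $\Opl(Y,X)=\Map(Y,X)$ for a space $X$.
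\item\label{F:susp} Naturally in $Y$, the suspension $\Sigma Y$ is the pushout of $Y\otimes[1]\leftarrow Y\otimes\ob[1]\to\ob[1]$ \cite{Cam,Lou24}.
\end{enumerate}

When $\cD$ is a $1$-category, oplax transformations are ordinary natural transformations.

\subsection{Two contractibility criteria}

\begin{enumerate}[label=(F\arabic*),resume=facts]
\item\label{F:svk} Let $\chi$ be a functor from a poset $J$ to the open subsets of a topological space $Z$. If $\{j:z\in\chi(j)\}$ is weakly contractible for each $z\in Z$, then $Z$ is the homotopy colimit of $\chi$ \cite[Thm.~A.3.1]{HA}.
\item\label{F:hinich} Let $u:J\to J'$ be a functor of ordinary categories. Suppose that all fibers of $\Fun([m],J)\to\Fun([m],J')$ are weakly contractible, for all $m\geq0$. Then $u$ is the $\infty$-categorical localization at the morphisms it inverts \cite[Lem.~1.3.6]{Hin}.
\end{enumerate}

\section{The little bundles operad}\label{sec:operad}

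Fix $d\geq1$ and a topological space $X$. We enlarge the operad of \cite{MW} so that disks and boxes are both allowed.

A \emph{body} is a compact convex subset of $\R^d$ with nonempty interior. Let $\sK$ be the topological operad whose colors are the bodies, with $\sK(K_1,\dots,K_r;K)$ the space of tuples $f=(f_j)$ of maps $z\mapsto\lambda_jz+v_j$, $\lambda_j>0$, that embed the $K_j$ in $K$ with disjoint interiors. Evaluation at barycenters is a homotopy equivalence from this space to the configuration space of $r$ points in $\mathring K$. The \emph{complement} of $f$ is
\[\cmp(f)=K\setminus\textstyle\bigcup_jf_j(\mathring K_j).\]
It receives maps from $\partial K$ and from each $\partial K_j$. The complement of a composite operation is obtained by gluing complements along these spheres.

\begin{defn}
Let $\sK^X$ be the following operad internal to simplicial sets. Its colors form the simplicial set $\coprod_K\Sing\Map(\partial K,X)$. A $q$-simplex of operations is a continuous family $(f_t)_{t\in\Delta^q}$ of operations of $\sK$ with a continuous map $\{(t,z):z\in\cmp(f_t)\}\to X$. Inputs and output are given by restriction, and composition by gluing.
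\end{defn}

\begin{lem}\label{lem:operad}
The nerve of the category of operators of $\sK^X$ is a Segal space. It presents an $\infty$-operad $\cE^\otimes$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For colors $x_j=(K_j,\varphi_j)$ and $y=(K,\psi)$, the homotopy fiber of $\cE(x_1,\dots,x_r;y)\to\sK(K_1,\dots,K_r;K)$ at $f$ is the homotopy fiber of
\[\Map(\cmp(f),X)\to\Map(\partial K,X)\times\textstyle\prod_j\Map(\partial K_j,X)\]
at $(\psi,(\varphi_j))$.
\item All unary operations are invertible. For any body $K$, the space of colors is $\Map(\partial K,X)$.
\item $\cE^\otimes$ is equivalent to the operad $E_d^X$ of \cite{MW}.\Defer{sec:app-operad}
\end{enumerate}
\end{lem}

By (b), a morphism of $\cE^\otimes$ is inert exactly when its underlying map of finite pointed sets is inert. By \cite[Prop.~2.4.2.5]{HA}, an \emph{$E_d^X$-algebra} in $\Cat$ is a functor $M:\cE^\otimes\to\Cat$ for which the inert maps induce equivalences $M(x_1,\dots,x_r)\simeq\prod_jM(x_j)$.

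\section{Patterns}\label{sec:patterns}

\begin{defn}
There is one $0$-dimensional \emph{pattern}. It has empty support and the single hole $\R^0$. For $d\geq1$, a $d$-dimensional pattern
\[p=(I_0,\dots,I_k;\,p_1,\dots,p_k),\qquad k\geq0,\]
consists of disjoint compact intervals $I_0<\dots<I_k$ of positive length, the \emph{walls}, and $(d-1)$-dimensional patterns $p_j$. The \emph{gap} $J_j$ is the open interval between $I_{j-1}$ and $I_j$. The \emph{support} of $p$ is
\[W(p)=\bigcup_j(I_j\times\R^{d-1})\ \cup\ \bigcup_j(J_j\times W(p_j)).\]
Its \emph{holes} are the open boxes $J_j\times B$ with $B$ a hole of $p_j$. Its \emph{type} is $\theta(p)=[k](\theta(p_1),\dots,\theta(p_k))\in\Theta_d$.

We write $p\leq p'$ if each wall $I_i$ lies in a wall $I'_{\alpha(i)}$ and $p_i\leq p'_j$ whenever $J'_j\subset J_i$. This defines a poset $\sP$ of $d$-dimensional patterns.
\end{defn}

Since $J'_j\subset J_i$ exactly when $\alpha(i-1)<j\leq\alpha(i)$, the type is a functor $\theta:\sP\to\Theta_d$. We call $p\leq p'$ \emph{active} if its image is active.

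The holes are the bounded components of $\R^d\setminus W(p)$, and they correspond to the $d$-cells of $\theta(p)$. If $p\leq p'$, then $W(p)\subset W(p')$. So each hole of $p'$ lies either in a hole of $p$ or in an unbounded component of $\R^d\setminus W(p)$. Sending $p$ to the family of its closed holes is therefore a functor $\sP^\op\to\sK^\otimes$. The operations are the inclusions, and holes of the second kind are discarded. We call $p\leq p'$ \emph{bijective} if it induces a bijection on holes. This depends only on the induced morphism of $\Theta_d$.

A \emph{subpattern} of $p$ is a pattern $(I_a,\dots,I_b;q_{a+1},\dots,q_b)$ in which each $q_j$ is a subpattern of $p_j$. Subpatterns correspond to inert maps into $\theta(p)$, and we call them cells when the inert map is a cell. The cell $p_B$ belonging to a hole $B$ is the least subpattern having $B$ as a hole.

For a finite set $y\subset\R^d$ and small $\epsilon>0$, define a pattern $q_\epsilon(y)$ inductively. Its gaps are the intervals $(t-\epsilon,t+\epsilon)$, where $t$ runs through the first coordinates of the points of $y$. Its walls fill the rest of $[-1/\epsilon,1/\epsilon]$. Over the gap at $t$ it has the pattern $q_\epsilon(\{z:(t,z)\in y\})$. The holes of $q_\epsilon(y)$ are the $\epsilon$-cubes around the points of $y$.

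\begin{lem}\label{lem:comb}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $p\leq p'$, there is a least subpattern $[p]_{p'}$ of $p'$ with $p\leq[p]_{p'}$. This relation is active, and the holes of $[p]_{p'}$ are the holes of $p'$ lying in holes of $p$. If $p\leq q\leq p'$ and $p\leq q$ is active, then $q\leq[p]_{p'}$.
\item Let $B$ be a hole of $p$. Let $Q(p,B)$ be the poset of those $q\leq p$ that have exactly one hole, which contains $B$ and no other hole of $p$. Then $Q(p,B)$ is weakly contractible, and all its relations are bijective.
\item If every point of $y$ lies in a hole of $p$, then $p\leq q_\epsilon(y)$ for all small $\epsilon$, and this relation is active.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take the walls $I'_{\alpha(0)},\dots,I'_{\alpha(k)}$. Over a gap $J'_j\subset J_i$ take $[p_i]_{p'_j}$. All the assertions follow by induction on $d$.

For (b), the order-preserving map $q\mapsto[q]_p$ sends $Q(p,B)$ to itself and satisfies $q\leq[q]_p\geq p_B$. This contracts $Q(p,B)$. If $q\leq q'$ in $Q(p,B)$, then both holes contain $B$, so the hole of $q'$ lies in the hole of $q$.

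For (c), the first coordinates of $y$ lie in gaps of $p$. For small $\epsilon$, each wall of $p$ then lies in a wall of $q_\epsilon(y)$, the first in the first and the last in the last. Apply induction over each gap of $q_\epsilon(y)$.
\end{proof}

\begin{lem}\label{lem:top}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $W(p)$ is a deformation retract of the complement of the holes of $p$. So $W(p)$ is contractible if there is no hole, and $\partial B\to W(p)$ is an equivalence if $B$ is the only hole.
\item Suppose $p\leq p'$ and every hole of $p'$ lies in a hole of $p$. For a hole $B$ of $p$, let $g_B$ be the resulting operation with output $\overline B$. Then $W(p')$ is the homotopy pushout of
\[W(p)\longleftarrow\textstyle\coprod_B\partial B\longrightarrow\coprod_B\cmp(g_B).\]
In particular, $W$ sends bijective relations to equivalences.
\item Let $\mathcal F$ be a set of subpatterns of $p$ containing all cells of dimension less than $d$. Then $W(p)$ is the homotopy colimit of the $W(q)$ for $q\in\mathcal F$.
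\end{enumerate}
\end{lem}

\begin{proof}
Each unbounded component of $\R^d\setminus W(p)$ is a product of bounded open intervals, one open ray, and copies of $\R$. Its closure deformation retracts onto its boundary, which lies in $W(p)$. This proves (a).

In (b) we have inclusions
\[W(p)\cup\textstyle\bigcup_B\cmp(g_B)\ \subset\ W(p')\ \subset\ \R^d\setminus(\text{holes of }p').\]
The retractions used in (a), for $p$ and for $p'$, show that the first two spaces are deformation retracts of the third.

For (c), each $z=(z_1,z')\in W(p)$ lies in the support of a least subpattern $e(z)$. If $z_1\in I_j$, it is $(I_j)$. If $z_1\in J_j$, it is $(I_{j-1},I_j;e(z'))$. By induction $e(z)$ is a cell of dimension less than $d$. Choose a cubical cell structure on $W(p)$ in which all the $W(q)$ are subcomplexes. For each cube, the $q\in\mathcal F$ whose support contains it form a poset with a least element. Induction over the cubical skeleta gives the claim.
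\end{proof}

\begin{lem}\label{lem:loc}
The functor $\theta:\sP\to\Theta_d$ is the localization at the relations that it sends to identities.\Defer{sec:app-loc}
\end{lem}

\section{Algebras as monoids over patterns}\label{sec:monoids}

Let $L\to\sP^\op$ be the left fibration classified by $p\mapsto\Map(W(p),X)$. An object is a pair $\ell=(p,\xi)$, and each $q\leq p$ gives a morphism $\ell\to\ell|_q$. Restricting $\xi$ to the boundaries of the holes, and to the complements $\cmp(g_B)$, is a functor of categories internal to simplicial sets. It induces a functor
\[\gamma:L\longrightarrow\cE^\otimes\]
over $\sP^\op\to\sK^\otimes$.

\begin{defn}
Let $\Mon(L)\subset\Fun(L,\Cat)$ be the full subcategory of functors $F$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} for all $\ell=(p,\xi)$, the map $F(\ell)\to\prod_BF(\ell|_{p_B})$ to the product over the holes of $p$ is an equivalence;
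\item\label{M2} $F$ inverts all morphisms over bijective relations between patterns with one hole.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:monoids}
Restriction along $\gamma$ is an equivalence $\Alg_{E_d^X}(\Cat)\to\Mon(L)$.
\end{thm}

We will show that right Kan extension along $\gamma$ is an inverse. For $x\in\cE^\otimes$, put $L_{x/}=L\times_{\cE^\otimes}\cE^\otimes_{x/}$. Let $U(x)\subset L_{x/}$ be the full subcategory of pairs $(\ell,x\to\gamma\ell)$ in which the morphism is inert. If $x=(x_1,\dots,x_r)$, let $U_j(x)\subset U(x)$ consist of the pairs whose inert morphism retains only the $j$th entry. Then $U_j(x)\simeq U_1(x_j)$.

\begin{lem}\label{lem:one}
For a color $x$, the $\infty$-category $U_1(x)$ is weakly contractible.
\end{lem}

\begin{proof}
Let $\sP_1$ be the poset of patterns with one hole and bijective relations. Then $U_1(x)\to\sP_1^\op$ is a left fibration. Its fiber at a pattern $p$ with hole $B$ is the space of maps $\xi:W(p)\to X$ with an equivalence $x\simeq(\overline B,\xi|_{\partial B})$. This is contractible by Lemmas~\ref{lem:top}(a) and~\ref{lem:operad}(b).

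The holes of the patterns in $\sP_1$ are contractible open subsets of $\R^d$. By Lemma~\ref{lem:comb}(c), the patterns whose hole contains a given point form a nonempty directed poset. So $\sP_1$ is weakly contractible by \ref{F:svk}.
\end{proof}

\begin{prop}\label{prop:initial}
For every $x\in\cE^\otimes$, the inclusion $U(x)\to L_{x/}$ is coinitial.
\end{prop}

\begin{proof}
Fix $\ell=(p,\xi)$ and put $\cJ=U(x)\times_LL_{/\ell}$. Composition gives a functor $\cJ\to\Map(x,\gamma\ell)$. Its fibers are the comma categories that must be shown to be weakly contractible. Since the target is a space, it suffices to prove that this functor is a weak homotopy equivalence.

\emph{Reduction to active relations.} Let $\cA$ be the set of patterns $p'\geq p$. Write $p'\preceq p''$ if $p'\leq p''$ and each hole of $p'$ contains exactly one hole of $p''$. Then $\cJ\to(\cA,\preceq)^\op$ is a left fibration. Let $\cA^{\mathrm{act}}$ consist of the $p'$ for which $p\leq p'$ is active. By Lemma~\ref{lem:comb}(a), the map $p'\mapsto[p]_{p'}$ is right adjoint to the inclusion $\cA^{\mathrm{act}}\subset\cA$. So $(\cA^{\mathrm{act}})^\op$ is cofinal in $\cA^\op$, and we may restrict $\cJ$ to it.

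Write $x=((K_j,\varphi_j))_j$. A morphism $x\to\gamma\ell$ has an underlying map $\phi$ from a subset $S$ of the indices to the set of holes of $p$. We treat one $\phi$ at a time. Let $\cA_\phi$ be the poset of active $p'\geq p$ with a bijective labelling $(B'_j)_{j\in S}$ of their holes such that $B'_j\subset\phi(j)$. Its relations are those that preserve labels. We must show that
\begin{equation}\label{eq:goal}
\colim_{p'\in\cA_\phi^\op}\Gamma(p')\longrightarrow\Map_\phi(x,\gamma\ell)
\end{equation}
is an equivalence. Here $\Gamma(p')$ is the space of objects $\ell'$ over $p'$, with an equivalence $\ell'|_p\simeq\ell$ and an inert morphism $x\to\gamma\ell'$ inducing the labelling.

\emph{Removing the maps to $X$.} Forgetting these maps gives a square, natural in $p'$:
\[
\begin{array}{ccc}
\Gamma(p')&\longrightarrow&\Map_\phi(x,\gamma\ell)\\[2pt]
\downarrow&&\downarrow\\[2pt]
\prod_{j\in S}\sK(K_j;\overline{B'_j})&\longrightarrow&\prod_B\sK\big((K_j)_{\phi(j)=B};\overline B\big).
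\end{array}
\]
We claim that it is a pullback. Take $h=(h_j)$ in the lower left corner, with image $(g_B\circ h)_B$. By Lemma~\ref{lem:operad}(a), the left fiber is the space of maps to $X$ from $W(p')\cup\bigcup_j\cmp(h_j)$ extending $\xi$ and the $\varphi_j$ up to specified homotopy. The right fiber is the analogous space of maps from $\coprod_B\cmp(g_B\circ h)$ extending the $\xi|_{\partial B}$ and the $\varphi_j$. By Lemma~\ref{lem:top}(b), the first domain is the homotopy pushout of the second along $\coprod_B\partial B\to W(p)$. So the fibers agree.

Colimits of spaces are universal. It therefore suffices to prove the analogue of \eqref{eq:goal} for the bottom row.

\emph{Configuration spaces.} Evaluation at barycenters identifies the bottom row, naturally in $p'$, with the open inclusion
\[\prod_{j\in S}B'_j\ \subset\ Z=\{(y_j)_{j\in S}: \text{the $y_j$ are distinct and }y_j\in\phi(j)\}.\]
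Fix $y\in Z$ and consider the $p'\in\cA_\phi$ with $y_j\in B'_j$ for all $j$. By Lemma~\ref{lem:comb}(c), the pattern $q_\epsilon(y)$ is one of them for small $\epsilon$, and it eventually lies above any given one. So they form a nonempty directed poset, and \ref{F:svk} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monoids}]
The restriction of an algebra satisfies \ref{M1} because $\gamma\ell\to\gamma(\ell|_{p_B})$ is inert. It satisfies \ref{M2} because unary operations are invertible.

Conversely, let $F\in\Mon(L)$. We claim that $F|_{U(x)}$ is the right Kan extension of its restriction to the full subcategory $\coprod_jU_j(x)$. Consider an object $(\ell,x\to\gamma\ell)$ of $U(x)$ over a pattern $p$. If its inert morphism discards $j$, it has no morphisms to $U_j(x)$. Otherwise $j$ labels a hole $B$, and the category of morphisms to $U_j(x)$ is $Q(p,B)^\op$. By Lemma~\ref{lem:comb}(b) and \ref{M2}, the limit of $F$ over this category is $F(\ell|_{p_B})$. The claim is thus precisely \ref{M1}.

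Together with Proposition~\ref{prop:initial}, this gives
\[(\gamma_*F)(x)\simeq\lim_{U(x)}F\simeq\prod_j\lim_{U_1(x_j)}F\simeq\prod_j(\gamma_*F)(x_j),\]
where the composite is induced by the inert maps $x\to x_j$. So $\gamma_*F$ is an algebra.

If $\ell$ has one hole, the counit $(\gamma_*F)(\gamma\ell)\to F(\ell)$ is the projection from $\lim_{U_1(\gamma\ell)}F$ to one term. It is an equivalence by Lemma~\ref{lem:one} and \ref{M2}. By \ref{M1}, the counit is then an equivalence at every $\ell$. Finally, $\gamma^*$ is conservative on algebras, since every color is equivalent to some $\gamma\ell$. A conservative left adjoint with invertible counit is an equivalence.
\end{proof}

\section{Delooping}\label{sec:deloop}

Let $\Seg^d_X$ be the $\infty$-category of functors $A:(\Delta^\op)^d\to\Cat_{X/}$ that are Segal in each variable and for which $X\to A_{\mathbf k}$ is an equivalence whenever some $k_i=0$.

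The degeneracy $X=N_0\cC\to N_k\cC$ makes each $N_k$ an endofunctor of $\Cat_{X/}$. By \eqref{eq:nerve}, it preserves pullbacks and fixes $X$. Hence
\[N^d_{\mathbf k}\cC=N_{k_d}\cdots N_{k_1}\cC\]
defines a pullback-preserving functor $N^d:\Cat_{X/}\to\Seg^d_X$.

\begin{prop}\label{prop:nerve}
The functor $N^d$ restricts to an equivalence $\Pt^d_X\to\Seg^d_X$.
\end{prop}

\begin{proof}
First, a functor over a space $Z$ is $j$-surjective if and only if it is so on every fiber. On objects this is clear. Its hom functors lie over path spaces of $Z$, and their fibers are exactly the hom functors of its fibers. So the claim follows by induction on $j$.

We now use induction on $d$, the case $d=1$ being \ref{F:flag}. The functor $X\to N_k\cC$ lies over $X^{k+1}$. On fibers it is
\[\textstyle\prod_iX(x_{i-1},x_i)\to\prod_i\cC(\pi x_{i-1},\pi x_i).\]
So \ref{F:flag} identifies $\Pt^d_X$ with the simplicial Segal objects $A$ with $A_0=X$ all of whose terms lie in $\Pt^{d-1}_X$.

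By induction, $N^{d-1}$ identifies simplicial objects of $\Pt^{d-1}_X$ with simplicial objects of $\Seg^{d-1}_X$. It preserves and reflects the condition $A_0=X$, and it preserves the Segal condition. If $A_0=X$, then $A_1\times_X\dots\times_XA_1$ lies in $\Pt^{d-1}_X$, again by the fiberwise criterion. So the Segal maps are morphisms of $\Pt^{d-1}_X$, and $N^{d-1}$ also reflects the Segal condition.
\end{proof}

\begin{prop}\label{prop:segmon}
There is an equivalence $\Seg^d_X\simeq\Mon(L)$.
\end{prop}

\begin{proof}
By \ref{F:theta}, $\Seg^d_X$ is equivalent to the $\infty$-category of Segal objects $A:\Theta_d^\op\to\Cat$ with an identification of $A|_{\Theta_{d-1}}$ with the constant functor $X$.

By Lemmas~\ref{lem:top}(b) and~\ref{lem:loc}, the functor $p\mapsto\Map(W(p),X)$ descends to $\overline X:\Theta_d^\op\to\cS$. It is constant with value $X$ on $\Theta_{d-1}$, by Lemma~\ref{lem:top}(a). Lemma~\ref{lem:top}(c), applied to all cells, shows that $\overline X$ is Segal. The same lemma, applied to all subpatterns without holes, shows that $\overline X$ is right Kan extended from $\Theta_{d-1}$. Here we use that the inert maps are cofinal in $(\Theta_{d-1})_{/\theta}$, by the active--inert factorization.

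So the objects $A$ above are the Segal objects with a map $A\to\overline X$ which is an equivalence on $\Theta_{d-1}$. Let $L_\Theta\to\Theta_d^\op$ be the left fibration classified by $\overline X$. By \ref{F:fibers}, objects over $\overline X$ correspond to functors $F:L_\Theta\to\Cat$. The two conditions on $A$ say that $F$ is terminal over $\Theta_{d-1}$ and that $F(\ell)$ is the limit of its values on the cells of $\ell$. Together they say that $F(\ell)$ is the product of its values on the $d$-cells, which is \ref{M1}.

Such an $F$ also satisfies \ref{M2}. Indeed, suppose $\theta$ has a single $d$-cell $e:D_d\to\theta$. Then $\overline X(e)$ is an equivalence, and hence so is $A(e)$ by \ref{M1}. Collapsing the rest of $\theta$ gives a bijective retraction $r$ of $e$, so $A(r)$ is an equivalence too. Let $u:\theta\to\theta'$ be bijective, where $\theta'$ has cell $e'$ and retraction $r'$. Then $r'ue$ is a bijective endomorphism of $D_d$, hence the identity. So $A(u)$ is an equivalence, and $F$ inverts all morphisms over $u$.

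Finally, $L$ is the pullback of $L_\Theta$ to $\sP^\op$. By Lemma~\ref{lem:loc} and \ref{F:fibers}, restriction along $L\to L_\Theta$ is fully faithful. Its image consists of the functors inverting all morphisms over identities of $\Theta_d$. Every $F\in\Mon(L)$ has this property, since by Theorem~\ref{thm:monoids} it is restricted from $\cE^\otimes$ and so inverts all morphisms over bijective relations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1) and (2)]
Define $\Omega:\Cat_{X/}\to\Alg_{E_d^X}(\Cat)$ as $N^d$ followed by the equivalences of Proposition~\ref{prop:segmon} and Theorem~\ref{thm:monoids}. It is an equivalence on $\Pt^d_X$ by Proposition~\ref{prop:nerve}.

The value $\Omega\cC(\varphi)$ is the fiber at $\varphi$ of the boundary map
\[N^d_{1,\dots,1}\cC\longrightarrow\overline X(D_d)=\Map(\partial D_d,X)=\Map(S^{d-1},X).\]
The nerve \eqref{eq:nerve} commutes with pullbacks in the pair $(X,\cC)$. So the fiber of $N^{d-1}N_1\cC\to X\times X$ at $(x,y)$ is the iterated nerve of $X(x,y)\to\cC(\pi x,\pi y)$. Induction on $d$ gives $\Omega\cC(\varphi)\simeq\cC(\pi\varphi)$, which proves (1).

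If $\pi$ is $(d-1)$-surjective, every $d$-fold hom of $\cC$ has the form $\cC(\pi\varphi)$. This proves (2).
\end{proof}

\section{Higher morphisms}\label{sec:higher}

For $\cC,\cD\in\Cat_{\cG/}$, define $\Opl_{\cG/}(\cC,\cD)$ as the fiber of $\Opl(\cC,\cD)\to\Opl(\cG,\cD)$ at the pointing of $\cD$. Define $\Fun_{\cG/}(\cC,\cD)$ in the same way from $\Fun$. If $\cD^T$ and $\Fun(T,\cD)$ are pointed by constant diagrams, then
\begin{align*}
\Map(T,\Opl_{\cG/}(\cC,\cD))&=\Map_{\cG/}(\cC,\cD^T),\\
\Map(T,\Fun_{\cG/}(\cC,\cD))&=\Map_{\cG/}(\cC,\Fun(T,\cD)).
\end{align*}
The functor $(-)^T$ preserves limits, so it acts pointwise on algebras. For algebras $M,M'$ we define $\Opl(M,M')$ by
\[\Map(T,\Opl(M,M'))=\Map(M,(M')^T).\]
These are the enrichments in Theorem~\ref{thm:A}(3). For algebras in $1$-categories, the morphisms of $\Opl(M,M')$ are all natural transformations compatible with the operations.

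\subsection{Truncation}

\begin{lem}\label{lem:insens}
Let $\cG\to\cC$ be $k$-surjective. Suppose that a functor $\cD\to\cD'$ under $\cG$ induces equivalences $\cD(\varphi)\to\cD'(\varphi)$ for all $\varphi:\partial D_{k+1}\to\cG$. Then $\Map_{\cG/}(\cC,\cD)\to\Map_{\cG/}(\cC,\cD')$ is an equivalence.
\end{lem}

\begin{proof}
Factor the pointings as $\cG\to\cD_0\to\cD$ and $\cG\to\cD'_0\to\cD'$ using \ref{F:fact}. By orthogonality we may replace $\cD\to\cD'$ by the induced functor $\cD_0\to\cD'_0$. This functor is in the left class by cancellation. It is in the right class because every $\partial D_{k+1}\to\cD_0$ lifts to $\cG$. So it is an equivalence.
\end{proof}

\begin{lem}\label{lem:const}
Let $\cD$ be an $\omega$-category.
\begin{enumerate}[label=(\alph*)]
\item For $\varphi:\partial D_j\to\cD$, regarded in $\cD^T$ by constant diagrams, $\cD^T(\varphi)\simeq\cD(\varphi)^T$ naturally in $T$.
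\item The constant diagram functor $\cD\to\Fun(D_j,\cD)$ is fully faithful.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{F:susp} and associativity, $\Sigma(T\otimes Y)$ is the pushout of $T\otimes\Sigma Y\leftarrow T\otimes\ob[1]\to\ob[1]$. This gives (a) for $j=1$, and the general case follows by iteration.

We prove (b) by induction on $j$, the case $j=0$ being trivial. Let $H=\cD(x,y)$. By \ref{F:rezk}, the hom between the constant diagrams $x$ and $y$ in $\Fun(\Sigma D_{j-1},\cD)$ is $H\times_{\Fun(D_{j-1},H)}H$. By induction $H\to\Fun(D_{j-1},H)$ is fully faithful, hence a monomorphism. So the diagonal map from $H$ to this fiber product is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $m=n-k-1$. The $m$-categories form a reflective subcategory of $\Cat$. Let $T\to T'$ be inverted by the reflection. For each $\varphi:\partial D_{k+1}\to\cG$, the hom $H=\cD(\varphi)$ is an $m$-category. So is $\Opl(Y,H)$ for every $Y$, by \ref{F:ideal} if $m\geq0$ and trivially if $m=-1$. Hence $H^{T'}\to H^T$ is an equivalence. By Lemmas~\ref{lem:const}(a) and~\ref{lem:insens}, so is
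\[\Map_{\cG/}(\cC,\cD^{T'})\longrightarrow\Map_{\cG/}(\cC,\cD^T).\]
This says that $\Opl_{\cG/}(\cC,\cD)$ is an $m$-category.

The functor $\cG\to\cC$ is in particular $0$-surjective. By Lemmas~\ref{lem:const}(b) and~\ref{lem:insens},
\[\Map_{\cG/}(\cC,\cD)\simeq\Map_{\cG/}(\cC,\Fun(D_j,\cD))\qquad\text{for all }j.\]
So $\Fun_{\cG/}(\cC,\cD)$ is the space $\Map_{\cG/}(\cC,\cD)$. This space is also the maximal subgroupoid of $\Opl_{\cG/}(\cC,\cD)$.

Finally, let $k<n$ and let $H$ be any $m$-category. Take $\cG=\partial D_{k+1}$, $\cC=D_{k+1}$ and $\cD=\Sigma^{k+1}H$. Then $\Opl_{\cG/}(\cC,\cD)\simeq H$ by Lemma~\ref{lem:const}(a).
\end{proof}

\subsection{The enriched equivalence}

For $u:Y'\to Y$ and $\pi:X\to\cD$, let $\langle u,\pi\rangle$ denote the pullback hom
\[\Opl(Y,X)\longrightarrow\Opl(Y,\cD)\times_{\Opl(Y',\cD)}\Opl(Y',X).\]

\begin{lem}\label{lem:graynerve}
Let $u_k:\ob[k]\to[k]$ be the inclusion. Then $\langle u_k,\pi\rangle$ is the pointing $X\to N_k\cD$, naturally in $[k]$ and $\pi$.\Defer{sec:app-gray}
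\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
An iterated pullback hom is the pullback hom out of the pushout product. Let $\partial\square_{\mathbf k}\to\square_{\mathbf k}=[k_d]\otimes\dots\otimes[k_1]$ be the pushout product of the $u_{k_i}$. Lemma~\ref{lem:graynerve} gives, naturally in $\mathbf k$ and $\cD$,
\[N^d_{\mathbf k}\cD\simeq\Opl(\square_{\mathbf k},\cD)\times_{\Opl(\partial\square_{\mathbf k},\cD)}\Map(\partial\square_{\mathbf k},X).\]
The map $N^d(*)\to\delta^*\overline X$ is an equivalence, since its fibers are products of $d$-fold homs of $*$. So taking $\cD=*$ identifies $\Map(\partial\square_{\mathbf k},X)$ with $\overline X(\delta\mathbf k)$. Thus the fiber of $N^d_{\mathbf k}\cD$ at $\xi\in\overline X(\delta\mathbf k)$ is
\begin{equation}\label{eq:yoneda}
\Opl_{X/}\big(\square_{\mathbf k}\sqcup_{\partial\square_{\mathbf k}}X,\ \cD\big),
\end{equation}
where the pushout is formed along $\xi$.

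Let $L_\Delta$ be the pullback of $L_\Theta$ along $\delta$. By \ref{F:fibers}, $\Seg^d_X$ is a full subcategory of $\Fun(L_\Delta,\Cat)$. By \eqref{eq:yoneda}, the functor $N^d:\Cat_{X/}\to\Fun(L_\Delta,\Cat)$ is a restricted enriched Yoneda functor. It is therefore an enriched functor, and it preserves the cotensors $(-)^T$. The remaining equivalences in the definition of $\Omega$ are restrictions along
\[L_\Delta\longrightarrow L_\Theta\longleftarrow L\longrightarrow\cE^\otimes.\]
These commute with pointwise cotensors. So $\Omega$ is an enriched functor with $\Omega(\cD^T)\simeq(\Omega\cD)^T$.

Let $\cC,\cD\in\Pt^d_X$. Factor the pointing of $\cD^T$ as $X\to\cD_0\to\cD^T$ by \ref{F:fact}, with $\cD_0\in\Pt^d_X$. The second functor is inverted by $\Map_{X/}(\cC,-)$. It is also inverted by $\Omega$, whose values are $d$-fold homs. By part (1),
\[\Map_{X/}(\cC,\cD^T)\simeq\Map_{X/}(\cC,\cD_0)\simeq\Map(\Omega\cC,\Omega\cD_0)\simeq\Map(\Omega\cC,(\Omega\cD)^T).\]
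So $\Omega$ induces equivalences on hom objects. It is essentially surjective by part (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Apply Theorem~\ref{thm:A} with $d=2$ and $X=\rB G$. The statements on the dimension and invertibility of the hom objects follow from Theorem~\ref{thm:B}, with $k=1$ and with $n+2$ in place of $n$.
\end{proof}

\appendix
\section{Deferred proofs}\label{sec:appendix}

\subsection{The operad}\label{sec:app-operad}

\begin{proof}[Proof of Lemma~\ref{lem:operad}]
Let $f$ be an operation with output $K$. Remove from $K$ the barycenters of the embedded bodies. Radial projection deformation retracts this punctured body onto $\cmp(f)$, continuously in $f$. The punctured bodies form a fiber bundle over the space of operations. Hence, for a family of operations over $\Delta^q$, the total space of complements retracts onto its part over any horn. It follows that the operations of $\sK^X$ form a Kan fibration over those of $\sK$, with fiber $\Sing\Map(\cmp(f),X)$ at $f$.

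For a chain $\sigma$ of composable morphisms in $\sK^\otimes$, let $\cmp(\sigma)$ be the result of gluing all its complements and boundary spheres. It is a disjoint union of complements of composite operations. So in each degree the nerve of the category of operators of $\sK^X$ is a Kan fibration over that of $\sK$, with fibers $\Sing\Map(\cmp(\sigma),X)$.

The retraction also shows that $\cmp(f)$ is a compact absolute neighborhood retract. So $\partial K\to\cmp(f)$ is a cofibration, and the gluings are homotopy pushouts. This proves the Segal condition fiberwise. The mapping spaces of the resulting $\infty$-category are the homotopy fibers of the source and target map. They are disjoint unions of products of the operation spaces described in (a). So we obtain an $\infty$-operad satisfying (a).

For a unary operation $f$, both maps $\partial K_1\to\cmp(f)\leftarrow\partial K$ are homotopy equivalences. So the unary part of $\cE^\otimes$ is a left fibration over the unary part of $\sK^\otimes$, with fibers $\Map(\partial K,X)$. The base is a contractible $\infty$-groupoid, which gives (b).

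The operad of \cite{MW} consists of the operations of $\sK^X$ between copies of the unit disk. Its colors are regarded as a discrete set, and its operation spaces are the strict fibers of the restriction to the boundary spheres. This restriction is a Serre fibration \cite[\S2.1]{MW}, so the strict fibers are homotopy fibers. The resulting map to $\cE^\otimes$ is thus fully faithful, and it is essentially surjective by (b).
\end{proof}

\subsection{The localization}\label{sec:app-loc}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
The only isomorphisms of $\Theta_d$ are identities. By \ref{F:hinich}, we must show that for each chain $\sigma$ in $\Theta_d$ the poset of chains of patterns over $\sigma$ is weakly contractible. All relations in this proof are understood to lie over identities.

For a chain of length zero, this is the poset $\sP(\theta')$ of patterns of a given type $\theta'$. For a longer chain, forgetting the last pattern is a cartesian fibration. Its fibers are the posets $\sP(p,u)$ of patterns $p'\geq p$ inducing a given $u:\theta(p)\to\theta'$. By Quillen's Theorem~A, it suffices to treat $\sP(\theta')$ and $\sP(p,u)$.

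Each of these is a product. One factor records the walls. For each gap there is another factor, which is a poset of one of the same two kinds in dimension $d-1$. By induction on $d$, only the first factor remains. It consists of the systems of walls $I'_0<\dots<I'_{k'}$ subject to a possibly empty set of constraints $I_i\subset I'_{\alpha(i)}$.

Let $Z$ be the set of tuples $t_1<\dots<t_{k'}$ with $t_{\alpha(i)}<I_i<t_{\alpha(i)+1}$ for each constraint, where $t_0=-\infty$ and $t_{k'+1}=\infty$. This set is nonempty and convex. Each system of walls gives a contractible open subset $\prod_jJ'_j\subset Z$. The systems whose subset contains a given $t$ form a nonempty directed poset, in which the walls of $q_\epsilon(\{t_1,\dots,t_{k'}\})$ are cofinal. By \ref{F:svk}, the poset of systems of walls is weakly contractible.
\end{proof}

\subsection{The nerve and the Gray tensor product}\label{sec:app-gray}

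\begin{proof}[Proof of Lemma~\ref{lem:graynerve}]
For $Y\in\Theta$, let $V_k(Y)$ be the pushout of $Y\otimes[k]\leftarrow Y\otimes\ob[k]\to\ob[k]$. Objects of $\Theta$ are weakly contractible. So by \ref{F:ideal}, the source of $\langle u_k,\pi\rangle$ is $X$, and its target is given by \eqref{eq:nerve} with $V_k(Y)$ in place of $[k](Y,\dots,Y)$. It remains to identify these two objects naturally.

Decompose $[k]$ into its edges and apply \ref{F:susp}. This gives $V_k(Y)\simeq[k](Y,\dots,Y)$, naturally in $Y$ and in inert maps of $\Delta$. Both sides lie in the full subcategory $\Theta\subset\Cat$, which is an ordinary category. So naturality for an arbitrary map $\alpha$ of $\Delta$ is only a property, and it can be checked on each edge.

On the $i$th edge, $\alpha$ induces a functor $Y\to Y^{\times(\alpha(i)-\alpha(i-1))}$, natural in $Y$. We need this functor to be the diagonal. That holds because every natural endomorphism of the identity functor of $\Theta$ is trivial. Indeed, by induction on $j$ such an endomorphism fixes $\partial D_j$ and hence $D_j$. It therefore fixes all cells of every object.
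\end{proof}

\end{document}
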